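\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ov}{\overline}
\newcommand{\qand}{\quad\text{and}\quad}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}

\title[Counting physical measures with density points]
{Counting the physical measures of singular-hyperbolic attracting sets
  with density points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Araujo proved that a connected singular-hyperbolic attracting set of
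  a $C^2$ three-dimensional flow with $s_L$ Lorenz-like equilibria
  carries at most $2s_L$ ergodic physical measures having an
  equilibrium in their support. We give a short proof which starts
  from the definition of physical measure. It follows a Lebesgue
  density point of a basin until its first close approach to an
  equilibrium, and ends with the pigeonhole principle. It uses no SRB
  measures, unstable manifolds of regular orbits, periodic orbits or
  connecting lemmas. The hypotheses of ergodicity and connectedness
  are not needed, and the stable bundle may have any dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The equations of Lorenz \cite{Lo63} and their geometric models
\cite{ABS77,GW79} show that an attractor can contain an equilibrium
accumulated by regular orbits and still behave much like a hyperbolic
set. The structure behind this behavior, singular-hyperbolicity, was
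identified by Morales, Pacifico and Pujals \cite{MPP04}.

The statistics of typical orbits of a flow $\phi_t$ on a compact
manifold $M$ are described by its \emph{physical measures}. These are
the invariant probability measures $\mu$ whose \emph{basin}
\[
  B(\mu)=\Big\{x\in M:\ \frac1t\int_0^t\varphi(\phi_\tau x)\,d\tau
  \xrightarrow[t\to+\infty]{}\int\varphi\,d\mu
  \ \text{ for all }\varphi\in C^0(M,\RR)\Big\}
\]
has positive volume. For $C^2$ flows, a transitive singular-hyperbolic
attracting set carries exactly one physical measure \cite{APPV}, and a
general one carries finitely many ergodic physical measures
\cite{AST}. Araujo \cite{Ar22} showed that, in dimension three, the
number of those having an equilibrium in their support is at most
twice the number of Lorenz-like equilibria. He also gave examples
attaining this bound.

The purpose of this note is to give an elementary proof of the bound.

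\subsection{Definitions and statement of the result}
\label{sec:statements}

Throughout, $M$ is a compact Riemannian manifold of dimension $m\ge3$
and $G$ is a $C^2$ vector field on $M$ with flow $\phi_t$.

\subsubsection{Singular-hyperbolic attracting sets}

A compact invariant set $\Lambda$ is \emph{attracting} if
$\Lambda=\bigcap_{t>0}\phi_t(U)$ for an open set $U$ such that
$\phi_t(\ov U)\subset U$ for $t>0$. We call $U$ a \emph{trapping
  region}. The set $\Lambda$ is \emph{singular-hyperbolic} if the
zeros of $G$ in $\Lambda$ (its \emph{singularities}) are hyperbolic,
and there are a continuous invariant splitting
$T_\Lambda M=E^s\oplus E^{cu}$ with $\dim E^{cu}=2$ and constants
$C>0$, $0<\lambda<1$ such that
\[
  \|D\phi_t|E^s_x\|\le C\lambda^t,\qquad
  \|D\phi_t|E^s_x\|\,\|D\phi_{-t}|E^{cu}_{\phi_tx}\|\le C\lambda^t,
  \qquad
  |\det(D\phi_t|E^{cu}_x)|\ge C^{-1}\lambda^{-t}
\]
for all $x\in\Lambda$ and $t\ge0$.

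\subsubsection{Singularities}

At a singularity $\sigma\in\Lambda$, the trace of
$DG(\sigma)|E^{cu}_\sigma$ is positive. So either both eigenvalues of
this map have positive real part, or they are real numbers
\[
  \lambda^s<0<\lambda^u\quad\text{with}\quad\lambda^s+\lambda^u>0 .
\]
In the second case $\sigma$ is \emph{Lorenz-like}. In both cases the
stable manifold $W^s(\sigma)$ has positive codimension.

\subsubsection{Statement of the result}

\begin{maintheorem}\label{mthm:bound}
  Let $\Lambda$ be a singular-hyperbolic attracting set of a $C^2$
  vector field, and let $s_L$ be the number of its Lorenz-like
  singularities. Then there are at most $2s_L$ physical measures whose
  support is contained in $\Lambda$ and contains a singularity.
\end{maintheorem}

The main theorem of \cite{Ar22} is the case in which $m=3$, the set
$\Lambda$ is connected and only ergodic measures are counted. For
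$m>3$ we obtain the bound proposed in \cite[Conjecture 3]{Ar22} when
the center-unstable bundle has dimension two. We do not treat larger
center-unstable dimensions.

\subsection{The method and its relation to earlier work}
\label{sec:method}

The proof in \cite{Ar22}, the only earlier one known to us, first uses
that ergodic physical measures have the SRB property \cite{APPV,AST}.
Katok's theorem \cite{Ka80} places the support in a homoclinic class.
The Hyperbolic Lemma and a consequence of the connecting lemma of
Bautista and Morales \cite{BM10} then make the unstable manifold of a
periodic orbit cross the stable manifold of a singularity. The
Inclination Lemma passes this crossing to typical unstable manifolds,
and a Hopf argument concludes.

We keep two things from \cite{Ar22}: the use of the stable foliation
and its absolute continuity, and the idea that the factor $2$ counts
the two sides from which a Lorenz-like singularity can be approached.
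The other steps are replaced by two estimates, both proved here. They
concern an orbit segment whose smallest speed is $\epsilon$.
\begin{enumerate}
\item A small arc through the initial point can be carried along the
  segment with bounded distortion, provided that its final width is
  much smaller than $\epsilon^2$ (Lemma~\ref{le:distortion}).
\item If the segment stops the first time it enters a fixed box around
  a singularity within $\delta$ of the local stable manifold, then
  $\delta$ is much smaller than $\epsilon^2$ (Lemma~\ref{le:entry}).
\end{enumerate}
Applied to a density point of a basin, these show that the basin
nearly fills one of $2s_L$ intervals of length $2\delta$. The intervals
do not depend on the measure, so the bound follows.

The combination of density points, first entries and distortion
control comes from one-dimensional dynamics. It is used there to bound
the number of ergodic components by the number of critical points; see
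Blokh--Lyubich \cite{BL91}, Lyubich \cite{Ly91} and van Strien--Vargas
\cite{SV04}. For piecewise expanding interval maps the analogue of
Theorem~\ref{mthm:bound} is due to Li and Yorke \cite{LY78}. Measuring
lengths in units of the flow speed, as we do in
Lemma~\ref{le:distortion}, is an idea of Liao; see \cite{GY18}. No
result from these works is used below.

\subsection{Organization of the text}

Section~\ref{sec:prelim} recalls the stable foliation and proves the
distortion estimate. Section~\ref{sec:bound} defines the $2s_L$
intervals, deduces Theorem~\ref{mthm:bound} from a statement about the
density of basins in them, and proves that statement.

The letters $C$ and $c$ denote positive constants which may change from
line to line, and $a\approx b$ means $cb\le a\le Cb$.

\section{The stable foliation and bounded distortion}
\label{sec:prelim}

\subsection{The stable foliation}

We take the following standard facts from the theory of partial
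hyperbolicity.

\begin{theorem}\label{thm:foliation}
  The set $\Lambda$ has a trapping region $U$ with these properties.
  \begin{enumerate}
  \item The bundle $E^s$ extends to a H\"older continuous, invariant
    and uniformly contracted bundle over $U$. It is tangent to a
    topological foliation by $C^2$ disks $W^s_x$ of uniform size. For
    $t\ge0$ and $y\in W^s_x$ we have
    $\phi_t(W^s_x)\subset W^s_{\phi_tx}$ and
    $\dist(\phi_tx,\phi_ty)\le C\lambda^t\dist(x,y)$, with some
    $\lambda<1$.
  \item The holonomy $\pi:D'\to D$ along these disks between two $C^2$
    surfaces transverse to $E^s$ is absolutely continuous. Its
    Jacobian at $x$ is
    \[
      \lim_{t\to+\infty}
      \frac{|\det(D\phi_t|T_xD')|}{|\det(D\phi_t|T_{\pi x}D)|}.
    \]
  \end{enumerate}
\end{theorem}

Item (1) is proved in \cite[Sections 3 and 4]{AM17}. Item (2) is the
classical absolute continuity theorem \cite{PS72,BP74}; see
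\cite[Section 8.6]{BaP07} for the formula and \cite[Section 6]{AM19}
for singular-hyperbolic attracting sets.

\subsection{The flow modulo the stable direction}

We write $\bar v$ for the class of a vector $v$ in the plane bundle
$TU/E^s$, endowed with the quotient norm. Let $A_t(x)$ be the map
induced on this bundle by $D\phi_t(x)$, and put
$J_t(x)=|\det A_t(x)|$. Then
\begin{equation}\label{eq:holder}
  \log J_t(x)=\int_0^t\psi(\phi_\tau x)\,d\tau,
\end{equation}
where $\psi$ is the trace of the compression of $\nabla G$ to
$(E^s)^\perp$. The function $\psi$ is H\"older continuous, say with
exponent $\alpha$.

Over $\Lambda$ the quotient bundle is a copy of $E^{cu}$. So for some
$T>0$ we have $J_T>2$ and $\|D\phi_T|E^s\|\,\|A_T^{-1}\|<1/2$ on
$\Lambda$, and we shrink $U$ so that both inequalities hold on $U$.
The first gives $\theta>0$ such that
\begin{equation}\label{eq:growth}
  J_\tau(x)\le Ce^{-\theta(t-\tau)}J_t(x),
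  \qquad x\in U,\quad 0\le\tau\le t.
\end{equation}
By the second, $D\phi_T$ replaces the ratio $|v|/|\bar v|$ by at most
half its value plus a constant. Hence
\begin{equation}\label{eq:cone}
  \frac{|D\phi_tv|}{|A_t\bar v|}\le C\,\frac{|v|}{|\bar v|},
  \qquad v\notin E^s,\quad t\ge0.
\end{equation}
In other words, if a plane $P\subset T_xM$ is transverse to $E^s$, then
its forward images stay uniformly transverse to $E^s$, and so
\begin{equation}\label{eq:area}
  |\det(D\phi_t|P)|\approx J_t(x),\qquad t\ge0,
\end{equation}
with constants depending only on a lower bound for the angle between
$P$ and $E^s$. By \eqref{eq:holder}, $J_t(x)\approx J_t(y)$ for
$y\in W^s_x$. Therefore \emph{the Jacobian in
  Theorem~\ref{thm:foliation}(2) is bounded away from $0$ and $\infty$
  in terms of the angles that $D$ and $D'$ make with $E^s$}.

\subsection{Distortion along transverse arcs}

A compact $C^2$ arc $\gamma$ in $U$ is \emph{transverse} if, at each of
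its points, $\gamma'$ and $G$ span a plane transverse to $E^s$. Its
\emph{angle} is the least angle between these planes and $E^s$. By
\eqref{eq:cone} and \eqref{eq:area}, the arcs $\phi_t\circ\gamma$,
$t\ge0$, are transverse with angles bounded below, and
\begin{equation}\label{eq:flux}
  \big|(\phi_t\circ\gamma)'(s)\wedge G(\phi_t\gamma(s))\big|
  \approx J_t(\gamma(s)).
\end{equation}
Here and in the next lemma the constants may depend on $\gamma$, but
not on $s$ or $t$. For a given point $x$ we write
\[
  \epsilon_t=\min_{0\le\tau\le t}|G(\phi_\tau x)|.
\]

\begin{lemma}\label{le:distortion}
  Let $\gamma:[-1,1]\to U$ be a transverse arc and $x=\gamma(0)$.
  There is $\kappa_0>0$ such that, if $t\ge0$,
  $0<\kappa\le\kappa_0$ and $|s|\le\kappa\epsilon_t^2/J_t(x)$, then
  \[
    \frac12\le\frac{J_t(\gamma(s))}{J_t(x)}\le2
    \qand
    \dist(\phi_t\gamma(s),\phi_tx)\le C\kappa.
  \]
\end{lemma}

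\begin{proof}
  Consider the following functions of $s$:
  \[
    v_\tau=(\phi_\tau\circ\gamma)',\qquad
    G_\tau=G\circ\phi_\tau\circ\gamma,\qquad
    J_\tau=J_\tau\circ\gamma,\qquad
    q_\tau=|v_\tau|/|G_\tau|.
  \]
  Write $v_\tau=aG_\tau+n$ with $n\perp G_\tau$. Then
  $|a|\le q_\tau$, and $|n|\le CJ_\tau/|G_\tau|$ by \eqref{eq:flux}.
  For $0\le b\le1$ we have $v_{\tau+b}=aG_{\tau+b}+D\phi_bn$ and
  $|G_{\tau+b}|\ge c|G_\tau|$, so
  $q_{\tau+b}\le q_\tau+CJ_\tau/|G_\tau|^2$. Summing over integer
  times and using \eqref{eq:growth}, we get
  \begin{equation}\label{eq:shear}
    q_\tau\le\frac{CJ_\tau}{\min_{0\le b\le\tau}|G_b|^2}.
  \end{equation}
  The term $q_0$ has been absorbed, since the right hand side is
  bounded below.

  Fix $t$ and let $I=\{|s|\le\kappa\epsilon_t^2/J_t(x)\}$, which lies
  in $[-1,1]$ if $\kappa_0$ is small. Call $s\in I$ \emph{good} if the
  ratios $|G_\tau(s)|/|G_\tau(0)|$ and $J_\tau(s)/J_\tau(0)$ belong to
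  $[1/2,2]$ for all $\tau\in[0,t]$. Suppose that all points between
  $0$ and $s$ are good. Then \eqref{eq:shear} and \eqref{eq:growth}
  give
  \[
    \Big|\int_0^sq_\tau\Big|
    \le C|s|\,\frac{J_\tau(0)}{\epsilon_t^2}
    \le C\kappa e^{-\theta(t-\tau)},\qquad 0\le\tau\le t.
  \]
  Since $\big|\partial_s\log|G_\tau|\big|\le Cq_\tau$, the logarithm
  of the first ratio is $O(\kappa)$. Since $|v_\tau|\le Cq_\tau$,
  \begin{equation}\label{eq:close}
    \dist(\phi_\tau\gamma(s),\phi_\tau x)
    \le C\kappa e^{-\theta(t-\tau)},\qquad 0\le\tau\le t,
  \end{equation}
  so by \eqref{eq:holder} the logarithm of the second ratio is
  $O(\kappa^\alpha)$. For small $\kappa_0$, both ratios thus belong to
  $[2/3,3/2]$. As $0$ is good, it follows by continuity that all of
  $I$ is good and satisfies \eqref{eq:close}.
\end{proof}

\section{The bound on the number of physical measures}
\label{sec:bound}

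\subsection{The two sides of a Lorenz-like singularity}
\label{sec:sides}

On $\Lambda$ we have $G\in E^{cu}$, because the $E^s$-component of $G$
is invariant and bounded, while $E^s$ is expanded in backward time. It
follows that \emph{$\Lambda$ is tangent to $E^{cu}_\sigma$ at each
  singularity $\sigma$}. Indeed, in a chart centered at $\sigma$,
suppose that $w_n\in\Lambda$, $w_n\to0$ and $w_n/|w_n|\to v$. Then
$DG(\sigma)v=\lim G(w_n)/|w_n|$ belongs to $E^{cu}_\sigma$, and hence
so does $v$.

Let $\sigma$ be Lorenz-like. Choose $C^2$ coordinates
$(y,z,u)\in\RR^{m-2}\times\RR\times\RR$ centered at $\sigma$ in which
$W^s_{loc}(\sigma)=\{u=0\}$, the $y$-direction at $\sigma$ is
$E^s_\sigma$, and the $z$- and $u$-directions at $\sigma$ are the
eigendirections of $\lambda^s$ and $\lambda^u$. For small $\rho>0$ we
define a box, two disks in its boundary, and two segments:
\[
  Q=\{|y|,|z|,|u|\le\rho\},\qquad
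  \Gamma^\pm=Q\cap\{z=\pm\rho,\ u=0\},\qquad
  \xi^\pm(r)=(0,\pm\rho,r),\ \ |r|\le\rho.
\]
We fix $\rho$ so small that the boxes of different singularities are
disjoint subsets of $U$ and the following three properties hold.

First, by the tangency above,
\begin{equation}\label{eq:gates}
  \Lambda\cap\partial Q\cap\{u=0\}\subset\Gamma^+\cup\Gamma^-.
\end{equation}

Second, there is $\eta>0$ such that
\begin{equation}\label{eq:passage}
  |G(\phi_tw)|^2\ge c\,e^{\eta t}\,|u(w)|\,|\bar G(w)|
  \qquad\text{whenever }\phi_{[0,t]}(w)\subset Q.
\end{equation}
To see this, take $\eta=(\lambda^u+\lambda^s)/3$. Near $\sigma$ we have
$\dot u=(\lambda^u+o(1))u$, so
$|G(\phi_tw)|\ge c|u(\phi_tw)|\ge ce^{(\lambda^u-\eta)t}|u(w)|$. The
cocycle $A_t$ is continuous and its exponents at $\sigma$ are
$\lambda^s$ and $\lambda^u$, so also
$|G(\phi_tw)|\ge|A_t\bar G(w)|\ge ce^{(\lambda^s-\eta)t}|\bar G(w)|$.
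The product of the two inequalities is \eqref{eq:passage}.

Third, after magnifying the coordinates by $1/\rho$, the flow is
$C^1$-close on bounded sets to its linear part, and $E^s$ is close to
the $y$-direction. So, as in the linear model, for either sign the set
\[
  D=\{\phi_\tau\xi^\pm(r):|\tau|\le1,\ |r|\le\rho\}
\]
is an embedded surface transverse to $E^s$, and $\Gamma^\pm$ has a thin
box-shaped neighborhood $V^\pm$ with these properties. The segments of
$V^\pm$ in the $u$-direction are transverse arcs with angles bounded
below. For $w\in V^\pm$, the disk $W^s_w$ meets $D$ in a single point
$\pi(w)=\phi_\tau\xi^\pm(r)$, which is interior to $D$. We put
$h^\pm(w)=r$.

Altogether we have $2s_L$ \emph{sides}, which we enumerate as
$(\Gamma_j,\xi_j,V_j,h_j)$, $1\le j\le2s_L$. Basins are invariant under
the flow and are unions of stable disks. Hence, for every $\mu$ and
every $w\in V_j$,
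\begin{equation}\label{eq:saturated}
  w\in B(\mu)\iff\xi_j(h_j(w))\in B(\mu).
\end{equation}

\begin{lemma}\label{le:coordinate}
  If $\beta$ is a transverse arc in $V_j$, then $h_j\circ\beta$ is
  monotone and
  \[
    \Leb\big(h_j\beta(I)\big)\approx\int_I|\beta'\wedge G|\,ds
  \]
  for every parameter interval $I$, with constants depending only on a
  lower bound for the angle of $\beta$. Moreover $|h_j|\le C|u|$ on
  $V_j$.
\end{lemma}

\begin{proof}
  The first claim is local, so let $I$ be short and $\tau_0>0$ small.
  The surface $D'=\{\phi_\tau\beta(s):s\in I,\ 0\le\tau\le\tau_0\}$ is
  transverse to $E^s$. The holonomy $\pi:D'\to D$ commutes with the
  flow, so in the parameters of the two surfaces it has the form
  \[
    (s,\tau)\mapsto\big(h_j\beta(s),\ \tau+b(s)\big)
  \]
  with $b$ continuous. As $\pi$ is injective, $h_j\circ\beta$ is
  locally injective, hence monotone. The areas of $D'$ and $\pi(D')$
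  are comparable to $\tau_0\int_I|\beta'\wedge G|\,ds$ and
  $\tau_0\Leb(h_j\beta(I))$ respectively. They are comparable to each
  other by the bound on the Jacobian of $\pi$.

  If $u(w)=0$, then the forward orbits of $w$ and $\pi(w)$ stay near
  the singularity, so $u(\pi(w))=0$ and $h_j(w)=0$. The last claim now
  follows from the first, applied to segments in the $u$-direction.
\end{proof}

\subsection{Proof of the main theorem}

The theorem reduces to the following statement.

\begin{proposition}\label{pr:density}
  Let $\mu$ be a physical measure whose support is contained in
  $\Lambda$ and contains a singularity. Then $s_L\ge1$ and
  \[
    \lim_{\delta\to0}\ \max_{1\le j\le2s_L}\
    \frac{\Leb\{r\in[-\delta,\delta]:\xi_j(r)\in B(\mu)\}}{2\delta}=1.
  \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{mthm:bound}]
  Suppose that there are $2s_L+1$ such measures. For small $\delta$,
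  each of their basins fills more than half of one of the $2s_L$
  segments $\xi_j([-\delta,\delta])$. Two of the basins do so for the
  same $j$, and therefore intersect. This is impossible, since
  distinct measures have disjoint basins.
\end{proof}

\subsection{The first close approach to a singularity}

Let $W$ be the union of the stable manifolds of the singularities of
$\Lambda$, a set of zero volume. Note that $\bar G(x)\neq0$ for
$x\in U\setminus W$. Otherwise $G(x)\in E^s_x$, so the speed along the
forward orbit decays exponentially and the orbit converges to a
singularity of $\Lambda$. For $\delta\ge0$, let $\Sigma_\delta$ be the
union over all the boxes $Q$ of the compact sets
$\partial Q\cap\{|u|\le\delta\}$.

\begin{lemma}\label{le:entry}
  Let $x\in U\setminus W$ and suppose that $\omega(x)$ contains a
  singularity. Then $s_L\ge1$, and for each $\delta>0$ there is a first
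  time $t=t(\delta)\ge0$ at which $\phi_tx\in\Sigma_\delta$. As
  $\delta\to0$,
  \[
    t\to+\infty,\qquad
    \dist\Big(\phi_tx,\bigcup_j\Gamma_j\Big)\to0
    \qand
    \delta/\epsilon_t^2\to0.
  \]
\end{lemma}

\begin{proof}
  Every singularity $\sigma\in\omega(x)$ is Lorenz-like. Indeed, since
  $x\notin W^s(\sigma)$, the set $\omega(x)\subset\Lambda$ contains a
  regular orbit in $W^s(\sigma)$. As $\Lambda$ is tangent to
  $E^{cu}_\sigma$, this plane contains a contracting direction.

  The orbit of $x$ never remains in a box forever, but it comes
  arbitrarily close to a singularity. So it makes arbitrarily long
  visits to the boxes. If a visit begins at $w\in\partial Q$, then
  $|\bar G(w)|\ge c|G(w)|\ge c$ by \eqref{eq:cone}, with constants
  depending on $x$. By \eqref{eq:passage}, during the visit we have
  \begin{equation}\label{eq:visit}
    |G(\phi_\tau w)|^2\ge c\,e^{\eta\tau}|u(w)|.
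  \end{equation}
  Thus long visits begin with small $|u|$, and $t(\delta)$ exists. The
  orbit never meets $\Sigma_0\subset W$, so $t(\delta)\to+\infty$.
  Hence the points $\phi_{t(\delta)}x$ accumulate only on
  $\Lambda\cap\Sigma_0$, which lies in $\bigcup_j\Gamma_j$ by
  \eqref{eq:gates}.

  Let $t_1\le t(\delta)$ be a time at which the speed equals
  $\epsilon_{t(\delta)}$. As $\delta\to0$ this speed tends to zero, so
  $t_1\to+\infty$ and $\phi_{t_1}x$ approaches the set of singularities
  of $\omega(x)$. Therefore $t_1$ belongs to a visit which began on
  $\partial Q$ at a time $t_0$ with $t_1-t_0\to+\infty$. Since
  $t_0<t(\delta)$, we have $|u(\phi_{t_0}x)|>\delta$. Now
  \eqref{eq:visit} gives
  $\epsilon_{t(\delta)}^2/\delta\ge ce^{\eta(t_1-t_0)}\to+\infty$.
\end{proof}

\subsection{Density of a basin on one of the sides}

It remains to combine the three lemmas.

\begin{proof}[Proof of Proposition~\ref{pr:density}]
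  Let $B=B(\mu)$. For $x\in B$ we have $\omega(x)\supset\supp\mu$, so
  the orbit of $x$ enters $U$ and accumulates on a singularity. As $B$
  is invariant, $(B\cap U)\setminus W$ has positive volume. Near each
  point of this set $\bar G\neq0$, so the segments parallel to a
  suitable direction in a chart are transverse arcs. By Fubini's
  theorem and the Lebesgue density theorem, there is a transverse arc
  $\gamma:[-1,1]\to U$ such that $x=\gamma(0)\in B\setminus W$ and $0$
  is a density point of $\gamma^{-1}(B)$.

  Lemma~\ref{le:entry} applies to $x$, so $s_L\ge1$. For small
  $\delta$, let $t=t(\delta)$ and $J=J_t(x)$, and let $\Gamma_j$ be the
  disk closest to $\phi_tx$. Put
  \[
    I=[-R\delta/J,\,R\delta/J],
  \]
  where $R$ is a constant to be chosen. For any fixed $R$, the number
  $\kappa=R\delta/\epsilon_t^2$ tends to zero with $\delta$. So, for
  small $\delta$, Lemmas~\ref{le:distortion} and \ref{le:entry} show
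  that $\phi_t\gamma(I)\subset V_j$ and that
  $J/2\le J_t\circ\gamma\le2J$ on $I$. By \eqref{eq:flux} and
  Lemma~\ref{le:coordinate}, the function
  $f=h_j\circ\phi_t\circ\gamma$ is monotone on $I$ and satisfies
  \[
    |f(0)|\le C_1\delta\qand
    C_1^{-1}J\le\frac{|f(s)-f(s')|}{|s-s'|}\le C_1J
    \quad\text{for distinct }s,s'\in I,
  \]
  where $C_1$ depends on neither $R$ nor $\delta$. We choose
  $R=C_1(C_1+1)$, so that $f(I)\supset[-\delta,\delta]$.

  By \eqref{eq:saturated} and the invariance of $B$, we have
  $\xi_j(f(s))\in B$ whenever $\gamma(s)\in B$. Since $I$ shrinks to
  the density point $0$ as $\delta\to0$, we conclude that
  \begin{align*}
    \Leb\{r\in[-\delta,\delta]:\xi_j(r)\notin B\}
    &\le C_1J\,\Leb\{s\in I:\gamma(s)\notin B\}\\
    &=o\big(J\Leb(I)\big)=o(\delta).
  \end{align*}
  This proves the proposition, and with it Theorem~\ref{mthm:bound}.
\end{proof}

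\end{document}
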